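\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\also}{\qquad\&\qquad}
\newcommand{\step}{\medskip$\bullet$ }

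\title{On the Schr\"odinger-Newton group\\ and its maximality: the non-local case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duval and Lazzarini found the symmetries of the Schr\"odinger-Newton (SN) equation among the conformal transformations of a Bargmann structure. We remove this restriction. Every continuous real-linear operator on time-dependent wave functions that takes normalized solutions to normalized solutions is induced, up to time reversal, by a conformal Bargmann map. The operator is not assumed to be unitary, invertible, or local in space or in time. For the standard SN equation in dimension $n\geq3$, one obtains exactly the SN group extended by time reversal. For the generalized equation, the result holds in all dimensions, on every background with complete slices and a well-posed Cauchy problem. Non-constant polynomial symmetries acting at a single time are shown to be linear, whereas rational ones need not be.
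\end{abstract}

\tableofcontents

\section{Introduction}

In units where $\hbar=1$, a self-gravitating quantum particle of mass $m$ in $\bR^n$, $n\geq3$, is governed by the Schr\"odinger-Newton (SN) equation \cite{Dio,Pen}
\begin{equation}
i\frac{\partial\psi}{\partial t}+\frac{1}{2m}\Delta\psi=4\pi Gm^2\,K(|\psi|^2)\,\psi,
\qquad
K\varrho(\bx)=-C_n\int_{\bR^n}\frac{\varrho(\by)\,d\by}{|\bx-\by|^{n-2}}.
\label{SNEq}
\end{equation}
Here $G>0$, the constant $C_n>0$ is fixed by $\Delta K\varrho=\varrho$, and $\psi$ has unit $L^2$-norm.

Duval and Lazzarini \cite{DL} lifted (\ref{SNEq}) to Bargmann manifolds $(M,\rg,\xi)$, and thereby extended it to curved space and to Coriolis forces. They looked for its symmetries among the local diffeomorphisms $\Phi$ with $\Phi^*\rg=\lambda\rg$ and $\Phi^*\xi=\nu\xi$, and arrived at the constraint
\begin{equation}
\lambda^{2-\frac n2}\,\nu^3=1.
\label{DLconstraint}
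\end{equation}
The resulting \emph{SN group} acts linearly and unitarily on wave functions. It contains the mass-changing dilations of Giulini and Gro{\ss}ardt \cite{GG}, who also recorded the invariance under time reversal. Lazzarini and Marsot \cite{LM} later found the same group for spinors. In dimension three, Robertshaw and Tod \cite{RT} computed the infinitesimal point symmetries of the Schr\"odinger-Poisson system without boundary conditions. These all act linearly on $\psi$, and include arbitrary accelerations and time-dependent phases; see \cite{GN} for the associated conservation laws.

In these works, a symmetry is a point transformation by assumption. Quantum mechanics makes no such assumption, since its symmetries are linear or antilinear \emph{operators}. The difference is considerable when $G=0$. The free equation has differential symmetries of all orders \cite{Gun}, and indeed any unitary operator on initial data, conjugated by the propagator, permutes its normalized solutions. One should therefore ask whether the SN group is maximal among all operators.

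We show that it is. Our results are the following.
\begin{itemize}
\item[(i)] Up to time reversal, the continuous real-linear operators that map solutions of the generalized SN equation to solutions are those induced by conformal Bargmann maps compatible with the field equations (Theorem \ref{ThmGeneral}). Such a map may cover space $k$ times, and (\ref{DLconstraint}) then becomes $k\lambda^{2-n/2}\nu^3=1$.
\item[(ii)] For Equation (\ref{SNEq}) and every $n\geq3$, these operators are exactly the elements of the SN group, possibly composed with time reversal (Theorem \ref{ThmStandard}).
\item[(iii)] For non-constant maps that use the wave function at one time only, ``linear'' can be weakened to ``polynomial'' (Theorem \ref{ThmPolynomial}), but not to ``rational''.
\end{itemize}
In (i) and (ii), the value of the new wave function at one event may a priori depend on the old one at all places and at many times. Locality and preservation of the norm of arbitrary wave functions are conclusions.

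Several of our tools have precedents. The passage from an intertwining operator to an isometry parallels the work of Arendt, Biegert and ter Elst \cite{ABE}, where locality comes from an order structure; here it comes from the self-interaction. Small-amplitude expansions are a standard device in non-linear inverse problems \cite{KLU,LOSST}, as are boosted wave packets in inverse scattering \cite{EW}. Lemma \ref{Density} is a variant of Whitney's spectral theorem \cite{Whi}.

\medskip

Section \ref{Backgrounds} fixes the geometric and functional setting, and Section \ref{Geometric} describes the expected symmetries.

In Section \ref{Instant} we show that locality in time forces a symmetry to be geometric.

Locality in time is then established in Section \ref{General} for the generalized equation, by means of time-dependent phases. Equation (\ref{SNEq}) does not admit those phases, and in Section \ref{Standard} we use the field of a distant mass instead.

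Section \ref{Polynomial} deals with polynomial maps, and Section \ref{Conclusion} indicates what is left open. Two analytic points are proved in the Appendix.

\section{Bargmann backgrounds: a reminder}\label{Backgrounds}

\subsection{The generalized SN equation}

Let $I$ be an interval with non-empty interior, $\Sigma$ a connected manifold of dimension $n\geq1$, and $\cM=I\times\Sigma$. On $M=\cM\times\bR$, with coordinates $(t,x,s)$, consider a Bargmann structure \cite{DBKP,DGH} in Brinkmann form,
\begin{equation}
\rg_0=h+\theta\otimes(ds+\omega)+(ds+\omega)\otimes\theta-2U_0\,\theta\otimes\theta
\also
\xi=\frac{\partial}{\partial s}.
\end{equation}
Here $\theta=dt$, while $h$, $\omega$ and $U_0$ are a complete Riemannian metric, a $1$-form and a function on $\Sigma$, all depending smoothly on $t$. A \emph{background} consists of these data, a mass $m>0$, and a smooth real function $\sigma$ on $\cM$. The \emph{flat background} is Euclidean space with $\omega=0$ and $U_0=\sigma=0$.

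We write $\nabla$, $\Delta$ and $\langle v,f\rangle_t=\int\bar vf$ for the gradient, the Laplacian and the $L^2$ product of $(\Sigma,h)$ at time $t$. The wave operator of $\rg_0$ sends $e^{ims}\psi(t,x)$ to $2m\,e^{ims}L\psi$, where
\begin{equation}
L=i\partial_t+\frac i2\,(\partial_t\ln\sqrt{\det h})+\frac1{2m}(\nabla-im\omega)^2-mU_0.
\end{equation}
The \emph{generalized SN equation} is the system
\begin{equation}
\boxed{\;L\psi=mU\psi\also\Delta U=4\pi Gm\,|\psi|^2+\sigma.\;}
\label{GSN}
\end{equation}
To compare with \cite{DL}, put $\rg=\rg_0-2U\theta\otimes\theta$, so that $\Ric(\rg)=\Ric(\rg_0)+\Delta U\,\theta\otimes\theta$. When $\Ric(\rg_0)=-\sigma\,\theta\otimes\theta$, the system (\ref{GSN}) says that $e^{ims}\psi$ is annihilated by the Yamabe operator of $\rg$ and that $\Ric(\rg)=4\pi Gm|\psi|^2\theta\otimes\theta$. These are the equations of \cite{DL}. We shall not need any condition on $\Ric(\rg_0)$, so external matter and a cosmological constant are allowed.

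A smooth function $\psi$ is a \emph{local solution} if (\ref{GSN}) holds for some real $U$ which is smooth on each time-slice. It is a \emph{solution} if, in addition, it is defined on all of $\cM$ and $\Vert\psi(t)\Vert_t=1$ for every $t$. The potential can be eliminated. With $\gamma=4\pi Gm^2$, every local solution satisfies
\begin{equation}
Q(\psi)=\psi^3\left(\gamma|\psi|^2+m\sigma\right),
\label{Elim}
\end{equation}
where $Q(\psi)=\psi^3\Delta(L\psi/\psi)$ is the cubic differential polynomial
\begin{equation}
Q(\psi)=\psi^2\Delta L\psi-2\psi\,\nabla\psi\cdot\nabla L\psi+(2\nabla\psi\cdot\nabla\psi-\psi\Delta\psi)L\psi.
\label{Q}
\end{equation}
Notice that $Q$ does not involve $\bar\psi$.

\emph{Time reversal}, $\psi(t,x)\mapsto\overline{\psi(-t,x)}$, maps solutions to solutions over the background obtained by changing $t$ into $-t$ and $\omega$ into $-\omega$.

\subsection{Spaces of wave functions}

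A statement of maximality requires a sufficient supply of solutions. Let $\cF$ be a complex Fr\'echet space of functions on $\Sigma$, and let $\cE=C^\infty(I,\cF)$ be the space of \emph{histories}. We regard elements of $\cF$ as constant histories.

\begin{defi}\label{WP}
The background is \emph{well posed} in $\cF$ if the following hold.
\begin{itemize}
\item[(a)] The inclusions $C_c^\infty(\Sigma)\subset\cF\subset C^\infty(\Sigma)$ and $\cF\subset L^2(\Sigma,h(t))$ are continuous, the first with dense image. The products $\langle v,f\rangle_t$ are smooth in $t$, and $L\cE\subset\cE$.
\item[(b)] For each $t$ there is a Green operator $K_t$. By this we mean a linear map from the span of the products $f\bar v$ to $C^\infty(\Sigma)$, commuting with complex conjugation, such that $gK_t(f\bar v)\in\cF$ for $f,v,g\in\cF$, and $K_t\Delta\phi-\phi$ is constant for $\phi\in C_c^\infty(\Sigma)$.
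\item[(c)] There is a non-empty set $\cS\subset\cE$ of solutions satisfying
\begin{equation}
L\psi=N(\psi),\qquad N(\psi)=\gamma K_t(|\psi|^2)\,\psi,
\label{Hartree}
\end{equation}
such that, for each $t$, the map $\psi\mapsto\psi(t)$ from $\cS$ to $\{f\in\cF\mid\Vert f\Vert_t=1\}$ is open.
\end{itemize}
\end{defi}

Condition (c) only expresses that some solution exists on $I$, together with continuous dependence on the data near it. Appendix \ref{Cauchy} checks these conditions, with $\cF=H^\infty=\bigcap_lH^l$, for the flat background with $n\geq3$, for compact $\Sigma$, and for a class of non-compact curved spaces.

By (c), a homogeneous polynomial in $(f,\bar f)$ that vanishes at $f=\psi(t)$ for all $\psi\in\cS$ vanishes on an open cone of $\cF$, hence identically. For instance, if $a\neq0$ is a complex-linear form on $\cF$, then
\begin{equation}
|a(\psi(t))|\ \hbox{ takes at least two non-zero values as $\psi$ ranges over $\cS$.}
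\label{TwoValues}
\end{equation}
Otherwise $|a(f)|^2\left(|a(f)|^2-c\Vert f\Vert_t^2\right)$ would vanish identically for some $c>0$, although neither factor does.

From now on we consider two backgrounds of the same dimension. The first is well posed in $\cF$. The second, whose data carry a prime, is arbitrary. We put
\begin{equation}
\nu=m/m'.
\end{equation}
An \emph{operator} is a continuous real-linear map $T:\cE\to C^\infty(\cM')$, the target having the topology of locally uniform convergence of all derivatives. We split $T=T^++T^-$ into its complex-linear and antilinear parts, write $T_y\psi=(T\psi)(y)$ for $y=(t',x')\in\cM'$, and introduce the open sets
\begin{equation}
\Omega_\pm=\{y\in\cM'\mid T^\pm_y\neq0\}\also\Omega=\Omega_+\cup\Omega_-.
\end{equation}
Composing $T$ with time reversal exchanges the roles of $\Omega_+$ and $\Omega_-$. Local arguments will therefore be given on $\Omega_+$ only.

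\section{Geometric symmetries of the SN equation}\label{Geometric}

\subsection{Geometric operators}

Dots denote derivatives with respect to $t'$.

\begin{defi}
An operator is \emph{geometric} if, possibly after composition with time reversal, it has the form
\begin{equation}
T\psi=\alpha\cdot(\psi\circ\varphi),\qquad\varphi(t',x')=(\tau(t'),X(t',x')),
\label{Geo}
\end{equation}
with $\alpha$ and $\varphi:\cM'\to\cM$ smooth and $\lambda=\dot\tau/\nu>0$, and if the following conditions hold. For some integer $k\geq1$, each $X(t',\cdot)$ is a $k$-sheeted covering of $\Sigma$, and
\begin{equation}
X^*h(\tau)=\lambda h'\also|\alpha|^2=\lambda^{\frac n2}/k.
\label{G1}
\end{equation}
For some smooth real function $w$,
\begin{equation}
L'T=\dot\tau\,TL+m'w\,T\also\Delta'w=\sigma'-\dot\tau^2\,\sigma\circ\varphi.
\label{G2}
\end{equation}
Finally,
\begin{equation}
\boxed{\;k\,\lambda^{2-\frac n2}\,\nu^3=1.\;}
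\label{G3}
\end{equation}
\end{defi}

Geometric operators map solutions to solutions. Indeed, (\ref{G1}) shows that they preserve the $L^2$-norm, and by (\ref{G2}) the potential of $T\psi$ is
\begin{equation}
U'=w+\lambda\nu^2\,U\circ\varphi.
\label{Uprime}
\end{equation}
Hence $\Delta'U'=\sigma'+4\pi Gm'\lambda^2\nu^3|\psi\circ\varphi|^2$, and $\lambda^2\nu^3=|\alpha|^2$ by (\ref{G3}).

Coverings with $k>1$ do occur. On the flat torus $\bR^n/\mathbf{Z}^n$, with $\sigma=-4\pi Gm$ and $\sigma'=-4\pi Gm'$, the operator $T\psi(t,\bx)=\psi(j^{2/3}t,j\bx)$ is geometric for every integer $j\geq1$, with $m'=j^{4/3}m$ and $k=j^n$.

\subsection{Their Bargmann lift}

Let us relate (\ref{Geo}) to \cite{DL}. Lift $\varphi$ to a map $\Phi:M'\to M$ by setting $s=(m's'+\arg\alpha)/m$. This is defined locally, and globally if $s$ is taken modulo $2\pi/m$. For a real function $S$ on $\cM$, direct computation gives
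\[
\mathrm{Re}\left(e^{-imS}Le^{imS}\right)=-\frac m2\,\rg_0^{-1}(p,p),\qquad p=ds+dS.
\]
Apply the first identity of (\ref{G2}) to $e^{imS}$, divide by $Te^{imS}$ and take real parts. As $|\alpha|$ depends on time only, we get
\[
(\rg_0'-2w\,\theta'\otimes\theta')^{-1}(\Phi^*p,\Phi^*p)=\lambda\,\rg_0^{-1}(p,p)
\]
for all covectors with $p(\xi)=1$, hence for all $p$. In view of (\ref{Uprime}), the metrics $\rg$ and $\rg'$ attached to a solution $\psi$ and to $T\psi$ satisfy
\begin{equation}
\Phi^*\rg=\lambda\rg'\also\Phi^*\xi=\nu\xi'.
\end{equation}
For $k=1$, the operator $T$ is thus the pull-back of the density $e^{ims}\psi\,|\mathrm{Vol}(\rg)|^{n/(2n+4)}$ by a conformal Bargmann map obeying (\ref{DLconstraint}), which is the action used in \cite{DL}.

\subsection{The flat case}\label{Flat}

Let both backgrounds be flat, and drop the primes on coordinates. Then $k=1$, and $X=A(\bx-\bc)/q$ with $q=\lambda^{-1/2}$, where $A\in\mathrm{O}(n)$ and $\bc\in\bR^n$ depend on $t$. Write $\alpha=q^{-n/2}e^{im'S}$. The first-order terms of (\ref{G2}) give
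\[
\nabla S=\dot\bc+\frac{\dot q}q(\bx-\bc)-A^{-1}\dot A(\bx-\bc).
\]
A gradient has no curl, so $A$ is constant. The terms of order zero give $w=-\partial_tS-\frac12|\nabla S|^2$, whence
\[
-\nabla w=\ddot\bc+\frac{\ddot q}{q}(\bx-\bc).
\]
The condition $\Delta w=0$ therefore means that $q$ is affine, and we obtain
\begin{equation}
\boxed{\;T\psi(t,\bx)=q^{-\frac n2}e^{im'S}\,\psi\Big(\tau,\frac{A(\bx-\bc)}q\Big),\qquad\dot\tau=\frac\nu{q^2},\qquad q^{n-4}\nu^3=1.\;}
\label{FlatT}
\end{equation}
The curve $\bc(t)$ and an additive function of time in $S$ are arbitrary, in agreement with \cite{RT} for $n=3$. One has $w=0$ exactly when
\begin{equation}
\ddot q=0,\qquad\ddot\bc=0\also S=\frac{\dot q}{2q}|\bx-\bc|^2+\dot\bc\cdot\bx-\frac12|\dot\bc|^2t+\mathrm{const}.
\label{FlatS}
\end{equation}
Formulas (\ref{FlatT}) and (\ref{FlatS}) describe the action of the SN group of \cite{DL}. For $n\neq4$, $q$ is constant and the dynamical exponent is $(n+2)/3$. For $n=4$, one has $\nu=1$ and recovers the Schr\"odinger group, acting on intervals where $q>0$.

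\section{Instantaneous symmetries}\label{Instant}

\subsection{Two algebraic lemmas}

\begin{lem}\label{Phases}
If $\zeta F_++F_0+\bar\zeta F_-$ is a local solution for every constant $\zeta$ with $|\zeta|=1$, then at each point at most one of the functions $F_+,F_0,F_-$ is non-zero.
\end{lem}

\begin{proof}
At a given point, (\ref{Elim}) is an identity of Laurent polynomials in $\zeta$, and its left-hand side has degree at most $3$. If $F_+\neq0$ there, then $\psi^3$ has degree $3$, so $|\psi|^2$ contains no positive power of $\zeta$. Its coefficients of $\zeta^2$ and $\zeta$ are $F_+\bar F_-$ and $F_+\bar F_0+F_0\bar F_-$. Hence $F_-=F_0=0$. The case $F_-\neq0$ is symmetric.
\end{proof}

\begin{lem}\label{Polar}
On a complex vector space, let $a\neq0$ be a complex-linear form, and let $P(f,v)$ be complex-quadratic in $f$ and antilinear in $v$. If $\overline{a(f)}P(f,f)$ is always real, then $P(f,v)=0$ for all $v$ whenever $a(f)=0$.
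\end{lem}

\begin{proof}
The polynomial $\overline{a(v)}P(f,v)-a(f)\overline{P(v,f)}$ is holomorphic in $f$, antiholomorphic in $v$, and zero for $v=f$. It therefore vanishes identically. If $a(f)=0$, this gives $P(f,v)=0$ for $v\notin\ker a$, hence for all $v$.
\end{proof}

\subsection{From locality in time to geometry}

The function $F_0$ below is zero in all our applications except that of Section \ref{Polynomial}.

\begin{pro}\label{Main}
Let $T\neq0$ be an operator with $\Omega_+\cap\Omega_-=\emptyset$, and $F_0$ a smooth function vanishing on $\Omega$, such that $T\psi+F_0$ is a solution for every $\psi\in\cS$. Suppose that
\begin{equation}
T_y\psi=a_y\big(\psi(\tau(y))\big)\qquad(y\in\Omega,\ \psi\in\cE),
\label{Sliced}
\end{equation}
where the $a_y$ are functionals on $\cF$, and $\tau:\Omega\to I$ is smooth with $\nabla'\tau=0$. Then $F_0=0$ and $T$ is geometric.
\end{pro}

\begin{proof}
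Fix $y\in\Omega_+$ and put $t_0=\tau(y)$. Any history can be written $\psi=f+(t-t_0)\psi_1$, with $f=\psi(t_0)$ and $\psi_1\in\cE$. Near $y$ we have $T\psi=Tf+(\tau-t_0)T\psi_1$, so that
\[
(L'T\psi)(y)=(L'Tf)(y)+i\dot\tau\,a_y(\partial_t\psi(t_0)).
\]
Since $(L\psi)(t_0)=i\partial_t\psi(t_0)+(Lf)(t_0)$, there is a complex-linear form $\ell_y$ on $\cF$ with
\begin{equation}
(L'T\psi)(y)=\ell_y(f)+\dot\tau\,(TL\psi)(y).
\label{LT}
\end{equation}
For $\psi\in\cS$, the right-hand side equals $P(f,f)$, where
\[
P(f,v)=\langle v,f\rangle_{t_0}\,\ell_y(f)+\gamma\dot\tau\,a_y\big(fK_{t_0}(f\bar v)\big).
\]
The potential of $T\psi$ is real. Hence
\begin{equation}
\overline{a_y(f)}\,P(f,f)\in\bR,
\label{Real}
\end{equation}
first for these $f$, and then for all $f\in\cF$ by homogeneity.

\step We claim that $a_y$ is a point mass if $\dot\tau(y)\neq0$. Let $a_y(f)=0$, and let $\phi$ be a test function supported in $\{f\neq0\}$. Apply Lemma \ref{Polar} with $\bar v=\Delta\phi/f$. Then $\langle v,f\rangle_{t_0}=0$ and $K_{t_0}(f\bar v)=\phi+\mathrm{const}$, so $a_y(f\phi)=0$. Thus $f$ vanishes on the support of the distribution $a_y$. This support contains some point $X$, because test functions are dense in $\cF$. It follows that $\ker a_y\subset\ker\delta_X$, that is, $a_y=\alpha\,\delta_X$ with $\alpha\neq0$.

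Both $X$ and $\alpha$ are smooth on $\Omega_+\cap\{\dot\tau\neq0\}$. Indeed, if $f$ is a test function supported in a chart, then $X^j=T(x^jf)/Tf$ and $\alpha=Tf/(f\circ X)$ wherever $Tf\neq0$.

\step Whether $\dot\tau(y)$ vanishes or not, the second term of $P$ now contributes a real number to (\ref{Real}). So $\overline{a_y(f)}\ell_y(f)$ is always real, and polarization gives $\ell_y=m'w(y)a_y$ with $w(y)$ real. By (\ref{LT}),
\begin{equation}
L'T=\dot\tau\,TL+m'w\,T\qquad\hbox{on }\Omega_+,
\label{Intertwine}
\end{equation}
and this shows that $w$ is smooth.

Suppose that $\dot\tau$ vanishes near $y$. For $\psi\in\cS$ with $T_y\psi\neq0$, the potential of $T\psi$ equals $w$ near $y$. The Poisson equation then prescribes the value of $|T_y\psi|$, contrary to (\ref{TwoValues}). Hence $\{\dot\tau\neq0\}$ is dense in $\Omega_+$.

\step On this dense open set, put $\varphi=(\tau,X)$ and $\lambda=\dot\tau/\nu$. The second-order terms of (\ref{Intertwine}) give $|X^*p|^2_{h'}=\lambda|p|^2_h$ for all covectors $p$ of $\Sigma$. Thus $\lambda>0$ and $X^*h=\lambda h'$, with $\nabla'\lambda=0$. For $\psi\in\cS$, the potential of $T\psi$ is given by (\ref{Uprime}) wherever $T\psi\neq0$, and there its Poisson equation reads
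\[
4\pi Gm'\left(|\alpha|^2-\lambda^2\nu^3\right)|\psi\circ\varphi|^2=\Delta'w+\dot\tau^2\sigma\circ\varphi-\sigma'.
\]
By (\ref{TwoValues}), both sides vanish. We have obtained (\ref{G2}), together with
\begin{equation}
|\alpha|^2=\lambda^2\nu^3=\nu\dot\tau^2.
\label{Alpha}
\end{equation}
In particular, $|Tf|^2\leq\nu\dot\tau^2\sup|f|^2$ for every test function $f$. This inequality extends by continuity to $\Omega_+$, where $a_y\neq0$. So $\dot\tau$ vanishes nowhere on $\Omega_+$, and all of the above holds throughout $\Omega_+$.

\step It remains to show that $\Omega=\cM'$. Consider a smooth path in a time-slice which lies in $\Omega_+$, except perhaps for its end point $y_1$. Along it $\tau$, $\lambda$ and $|\alpha|$ are constant. Its image under $X$ has finite length, and so converges to a point $x_1$ of the complete manifold $\Sigma$. If $f(x_1)\neq0$, then $|Tf(y_1)|=|\alpha f(x_1)|\neq0$. Thus $y_1\in\Omega$, and $y_1\in\Omega_+$ since $\Omega_-$ is open and disjoint from $\Omega_+$. The same argument applies to $\Omega_-$. Therefore $\Omega=J'\times\Sigma'$, with $J'$ open in $I'$ and non-empty.

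By normalization, $I'\setminus J'$ is the set of times at which $F_0$ is not identically zero, and this set is open too. Hence $J'=I'$ and $F_0=0$. By connectedness we may assume that $\cM'=\Omega_+$. Each $X(t',\cdot)$ is a local homothety defined on a complete manifold, hence a covering. The normalization of $T\psi$ shows that its number $k$ of sheets is finite, with $k|\alpha|^2\lambda^{-n/2}=1$. So $k$ is continuous in $t'$, hence constant. This proves (\ref{G1}), and (\ref{G3}) follows from (\ref{Alpha}).
\end{proof}

\section{Maximal invariance of the generalized SN equation}\label{General}

\begin{thm}\label{ThmGeneral}
Let two backgrounds of dimension $n\geq1$ be given, the first being well posed in $\cF$. A continuous real-linear map $T:C^\infty(I,\cF)\to C^\infty(\cM')$ takes solutions of (\ref{GSN}) to solutions if and only if it is geometric.
\end{thm}

Sufficiency was seen in Section \ref{Geometric}. Let $T$ take solutions to solutions. Then $T\neq0$, and we have to check the hypotheses of Proposition \ref{Main}.

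\subsection{Time-dependent phases}

If $\psi$ is a solution and $\chi\in C^\infty(I)$ is unimodular, then $\chi\psi$ is a solution, because the potential only changes by a function of time. The following lemma, proved in Appendix \ref{Whitney}, shows that such solutions determine an operator.

\begin{lem}\label{Density}
Let $\cV$ be a non-empty open subset of $\cS$. The products $\chi\psi$, with $\chi\in C^\infty(I)$ and $\psi\in\cV$, span a dense subspace of $\cE$. This remains true if $\chi$ is confined to a non-empty open subset of the group of unimodular functions.
\end{lem}

By Lemma \ref{Phases}, $T_y^+(\chi\psi)\,T_y^-(\chi\psi)=0$ for $\chi$ unimodular and $\psi\in\cS$. If $y\in\Omega_+$, Lemma \ref{Density} provides a pair $(\chi,\psi)$ at which the first factor is non-zero. The second factor then vanishes near this pair, and the same lemma gives $T^-_y=0$. Thus $\Omega_+\cap\Omega_-=\emptyset$.

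\subsection{A Cauchy transform}

Fix $y\in\Omega_+$ and $\psi\in\cS$, and consider the compactly supported distribution $\mu(\chi)=T_y(\chi\psi)$ on the time-axis. We claim that, if $\mu\neq0$, there is a time $\tau_\psi\in I$ such that
\begin{equation}
T_y(\chi\psi)=\chi(\tau_\psi)\,T_y\psi\qquad\hbox{for all }\chi\in C^\infty(I).
\label{Dirac}
\end{equation}

The derivatives of order at most $4$ of $T(\chi\psi)$ at $y$ are finitely many complex-linear distributions in $\chi$, all supported in some compact interval $J$. They can be evaluated on
\[
\chi(t)=\frac{t-\zeta}{t-\eta},\qquad\zeta,\eta\in\bC\setminus J,
\]
and depend holomorphically on $(\zeta,\eta)$. If $\eta=\bar\zeta\notin\bR$, then $\bar\chi=1/\chi$, and (\ref{Elim}) gives
\begin{equation}
Q'(T(\chi\psi))(y)=\mu(\chi)^3\left(\gamma'\mu(\chi)\,\bar\mu(1/\chi)+m'\sigma'(y)\right).
\label{Continued}
\end{equation}
By analytic continuation, this holds on the whole connected domain $(\bC\setminus J)^2$.

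Recall that a compactly supported distribution on $\bR$ is, up to a constant factor, the jump of its Cauchy transform across the real axis. In particular, $\mu(1/(t-\eta))\neq0$ for $\eta$ outside a discrete subset of $\bC\setminus J$. Fix such an $\eta$. Then $\mu(\chi)$ is an affine function of $\zeta$ with a single zero $\zeta_0(\eta)$, and the left-hand side of (\ref{Continued}) is a polynomial in $\zeta$. Consequently $\bar\mu(1/\chi)$ is a rational function of $\zeta$ with no pole other than $\zeta_0(\eta)$.

Now $\bar\mu(1/\chi)$ is the Cauchy transform of $(t-\eta)\bar\mu$. The support of $\mu$ is therefore the single point $\zeta_0(\eta)$. This point does not depend on $\eta$, and we call it $\tau_\psi$. By the definition of $\zeta_0$, we have $\mu((t-\tau_\psi)/(t-\eta))=0$ for all these $\eta$. Hence $(t-\tau_\psi)\mu=0$, which is (\ref{Dirac}).

\subsection{Recovering absolute time}

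By Lemma \ref{Density} and (\ref{Dirac}), there is $\psi_0\in\cS$ with $T_y\psi_0\neq0$. Put $\tau(y)=\tau_{\psi_0}$, and let $\chi_1\in C^\infty(I)$ vanish near $\tau(y)$. The time $\tau_\psi=T_y(t\psi)/T_y\psi$ depends continuously on $\psi$ near $\psi_0$. So $T_y(\chi_1\chi\psi)=0$ for all $\chi$ and all $\psi\in\cS$ near $\psi_0$, and Lemma \ref{Density} shows that $T_y$ vanishes on $\chi_1\cE$.

It follows that $\tau_\psi=\tau(y)$ whenever $\psi\in\cS$ and $T_y\psi\neq0$. Using (\ref{Dirac}) and Lemma \ref{Density} once more, we find that $T_y$ vanishes on $(t-\tau(y))\cE$. This is (\ref{Sliced}). The function $\tau$ is smooth, being locally of the form $T(tf)/Tf$.

Finally, take $\chi(t)=\exp\big(i(t-\tau(y))^2\big)$. Near $y$ we have $T(\chi\psi_0)=(\chi\circ\tau)\,T\psi_0$, whence
\[
\frac{L'T(\chi\psi_0)}{T(\chi\psi_0)}(y)=\frac{L'T\psi_0}{T\psi_0}(y)+\frac i{m'}|\nabla'\tau(y)|^2.
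\]
Both quotients are real, so $\nabla'\tau=0$. Proposition \ref{Main} now applies, and Theorem \ref{ThmGeneral} is proved.\qed

\section{Maximal invariance of the standard SN equation}\label{Standard}

In (\ref{SNEq}) the potential is fixed by its behaviour at infinity. An operator is now tested on fewer solutions, and Theorem \ref{ThmGeneral} does not apply. Throughout this section, both backgrounds are flat, $n\geq3$, and $\cF=H^\infty(\bR^n)$.

\begin{thm}\label{ThmStandard}
Let $I$ and $I'$ be intervals with non-empty interior, and let
\[
T:C^\infty(I,H^\infty(\bR^n))\to C^\infty(I'\times\bR^n)
\]
be continuous and real-linear. Then $T$ takes normalized solutions of (\ref{SNEq}) with mass $m$ to normalized solutions with mass $m'$ if and only if, up to time reversal, it is given by (\ref{FlatT}) and (\ref{FlatS}).
\end{thm}

Sufficiency follows from (\ref{Uprime}), since for $w=0$ the new potential vanishes at infinity. We turn to necessity.

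A history $u$ is \emph{free} if $Lu=0$, that is, if $u=u_f=e^{it\Delta/2m}f$ for some $f\in\cF$. Duhamel's formula provides a continuous right inverse $L^{-1}$ of $L$ on $\cE$. Since $\psi-L^{-1}L\psi$ is always free, a real-linear map $c$ that annihilates the free histories factors as $c=(cL^{-1})L$.

\subsection{The field of a distant mass}

\begin{lem}\label{Far}
Let $a$ and $b\neq0$ be continuous complex-linear forms on $\cE$. Suppose that
\begin{equation}
b\big(uK(u\bar v)\big)=0\qquad\hbox{for all free $u,v$ with $a(u)=0$.}
\label{FarHyp}
\end{equation}
Then there is an event $z\in\cM$ such that $b$ is a multiple of $\delta_z$, and $a$ agrees on free histories with a non-zero multiple of $\delta_z$.
\end{lem}

\begin{proof}
Let $u$ be a free history of Schwartz class with $a(u)=0$. Choose orthonormal vectors $\be,\be'$ and real numbers $\kappa,t_1$, and put $\br(t)=\be+\kappa(t-t_1)\be'$. Fix a two-dimensional complex space of radial free histories of Schwartz class. For each $R\geq1$, it contains an element $v_R^0$ of unit norm such that the boosted free history
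\[
v_R(t,\bx)=e^{im(R\dot\br\cdot\bx-R^2\kappa^2t/2)}\,v_R^0(t,\bx-R\br(t))
\]
satisfies $a(v_R)=0$. Polarizing (\ref{FarHyp}) on $\ker a$ gives
\begin{equation}
b\big(uK(|v_R|^2)\big)+b\big(v_RK(u\bar v_R)\big)=0.
\label{Exchange}
\end{equation}

All the following estimates hold with any number of derivatives, locally uniformly in $t$. Since $|\br|\geq1$, the product $u\bar v_R$ is $O(R^{-\infty})$ in $L^1\cap L^\infty$, while $v_R$ grows at most polynomially in $\cE$. The second term of (\ref{Exchange}) is thus $O(R^{-\infty})$. For $|\bx|\geq R/2$, the function $u$ is $O(R^{-\infty})$ with any polynomial weight, and $K(|v_R|^2)$ is polynomially bounded in $R$. For $|\bx|\leq R/2$, Newton's theorem on radial densities gives
\[
K(|v_R|^2)=-C_n|\bx-R\br|^{2-n}+O(R^{-\infty}).
\]
Taylor's formula therefore yields, in $\cE$,
\[
uK(|v_R|^2)=-C_nR^{2-n}\left(|\br|^{2-n}u+\frac{n-2}R\,|\br|^{-n}(\bx\cdot\br)\,u+O(R^{-2})\right).
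\]
So $b$ annihilates the monopole term and the dipole term separately. Adding the dipole identities for $\kappa$ and $-\kappa$, we obtain
\[
b\Big(\big(1+\kappa^2(t-t_1)^2\big)^{1-\frac n2}u\Big)=0\also b\Big(\big(1+\kappa^2(t-t_1)^2\big)^{-\frac n2}(\bx\cdot\be)\,u\Big)=0.
\]
Differentiating at $\kappa=0$, we may replace either function of time by any even power of $t-t_1$. As $t_1$ varies, these powers span the polynomials, which are dense in $C^\infty(I)$. Hence
\begin{equation}
b(\chi u)=b(\chi x^ju)=0\qquad(\chi\in C^\infty(I),\ 1\leq j\leq n).
\label{Moments}
\end{equation}

Write $a(f)=a(u_f)$ for $f$ in the Schwartz space. The products $\chi u_f$ span a dense subspace of $\cE$, because $e^{it\Delta/2m}$ is an automorphism of $\cE$. Since $b\neq0$, the first identity of (\ref{Moments}) shows that $a\neq0$ on the Schwartz space, and that
\[
b(\chi u_f)=\mu(\chi)\,a(f)
\]
for some distribution $\mu\neq0$ with compact support in $I$. Put $p_j=-i\partial_j/m$, so that $x^ju_f=u_{x^jf}+t\,u_{p_jf}$. The second identity of (\ref{Moments}) becomes
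\begin{equation}
a(x^jf)\,\mu+a(p_jf)\,t\mu=0\qquad(f\in\ker a).
\label{Heisenberg}
\end{equation}

If $\mu$ and $t\mu$ were linearly independent, both $x^j$ and $p_j$ would preserve $\ker a$. They would act as scalars on the quotient line, contrary to $[x^j,p_j]=i/m$. So $t\mu$ is a multiple of $\mu$, and $\mu$ is a multiple of $\delta_{t_0}$ for some $t_0\in I$. Now (\ref{Heisenberg}) says that the kernel of the tempered distribution $u(t_0)\mapsto a(u)$ is stable under multiplication by each $x^j$. This distribution is a joint eigenvector of the $x^j$, hence a multiple of some $\delta_{\bx_0}$. The lemma follows by density, with $z=(t_0,\bx_0)$.
\end{proof}

\subsection{Small amplitudes}

For a free history $u=u_f$ and small $\eps>0$, let $\psi_\eps$ solve $L\psi=N(\psi)$ with datum $\eps f$ at $t=0$. It is not normalized. We prove in Appendix \ref{Cauchy} that it exists for all times, that $\psi_\eps/\eps\to u$ in $\cE$, and that $\psi_\eps$ is the weak limit in $\cE$ of a bounded sequence of elements of $\cS$.

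Let $T$ map normalized solutions of (\ref{SNEq}) to normalized solutions. The images of this sequence are bounded in $C^\infty(\cM')$ and converge pointwise, so they converge to $T\psi_\eps$ in $C^\infty(\cM')$. Their Newtonian potentials converge too, because a mass at most one lying beyond a distance $R$ contributes $O(R^{2-n})$. Therefore $\Vert T\psi_\eps(t')\Vert\leq1$, and
\begin{equation}
L'T\psi_\eps=V'_\eps\,T\psi_\eps,\qquad V'_\eps=\gamma'K(|T\psi_\eps|^2).
\label{Small}
\end{equation}
For the same reason, $V'_\eps\to0$ pointwise as $\eps\to0$. Dividing (\ref{Small}) by $\eps$, we get $L'Tu=0$ for every free $u$. With $B=L'TL^{-1}$, this gives
\begin{equation}
L'T=BL\also B_y(N(\psi_\eps))=V'_\eps(y)\,T_y\psi_\eps.
\label{BL}
\end{equation}

We shall also use the following fact. \emph{If $c\neq0$ is a continuous complex-linear form on $\cE$, then $\eps^{-j}c(\psi_\eps)$ converges to a non-zero polynomial in $(u,\bar u)$, where $j=3$ if $c$ annihilates the free histories, and $j=1$ otherwise.} The second case is clear. In the first, $c=bL$ with $b\neq0$, and the limit is $b(N(u))$. If this vanished identically, polarization would give (\ref{FarHyp}) with $a=0$, which Lemma \ref{Far} excludes.

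Equation (\ref{Small}) also holds for $\zeta\psi_\eps$ with $|\zeta|=1$. Lemma \ref{Phases} thus gives $T_y^+\psi_\eps\cdot\overline{T_y^-\psi_\eps}=0$. A product of non-zero polynomials is non-zero, so $\Omega_+\cap\Omega_-=\emptyset$.

\subsection{Recovering the SN group}

Let $y\in\Omega_+$.

\step We first locate $B_y$. Since $V'_\eps(y)<0$ whenever $T_y\psi_\eps\neq0$, the fact just proved and (\ref{BL}) give $B_y\neq0$. Hence $B_y(N(u))\neq0$ for some free $u$. As $V'_\eps(y)\to0$, the quantity $\eps^{-3}T_y\psi_\eps$ is unbounded for this $u$, so $T_y$ does not annihilate the free histories.

By (\ref{BL}), $\overline{T_yu}\,B_y(N(u))$ is real for every free $u$. Lemmas \ref{Polar} and \ref{Far} now provide an event $z=\varphi(y)$, non-zero numbers $\alpha,\beta$ and a continuous complex-linear form $e$ such that
\begin{equation}
B_y=\beta\,\delta_z\also T_y=\alpha\,\delta_z+eL.
\end{equation}

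\step Next we locate $e$. With $V_\eps=\gamma K(|\psi_\eps|^2)$, which is negative for $u\neq0$, Equation (\ref{BL}) reads
\begin{equation}
\beta\,V_\eps(z)\,\psi_\eps(z)=V'_\eps(y)\,T_y\psi_\eps.
\label{Pointwise}
\end{equation}
So $\overline{\beta\psi_\eps(z)}\,T_y\psi_\eps$ is real. At leading order, this says that $\bar\beta\alpha$ is real. Subtracting the real term $\bar\beta\alpha|\psi_\eps(z)|^2$ and dividing by $\eps^4$, we find that $\overline{\beta u(z)}\,e(N(u))$ is real as well.

If $e\neq0$, Lemmas \ref{Polar} and \ref{Far} show that $e$ is a multiple of some $\delta_{z_1}$, and that $\delta_{z_1}$ and $\delta_z$ are proportional on free histories. A Fourier transformation gives $z_1=z$. Thus, on $\Omega_+$ and for all $\psi\in\cE$,
\begin{equation}
B\psi=\beta\cdot(\psi\circ\varphi)\also T\psi=\alpha\cdot(\psi\circ\varphi)+\alpha_1\cdot((L\psi)\circ\varphi).
\end{equation}
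As in Proposition \ref{Main}, the first formula shows that $\varphi$ and $\beta$ are smooth. The second, applied to free and then to general histories, does the same for $\alpha$ and $\alpha_1$.

\step We claim that $\alpha_1=0$. Define constant-coefficient operators $D_0,D_1$ of order at most two by
\[
(D_0\psi)(z)=L'(\alpha\cdot\psi\circ\varphi)(y)\also(D_1\psi)(z)=L'(\alpha_1\cdot\psi\circ\varphi)(y).
\]
The identity $L'T=BL$ says that $(\beta(y)-D_1)L=D_0$, so $D_1$ has order zero. Its second-order part is $(\alpha_1/2m')\sum_j(\partial_j\varphi^\mu\,\partial_\mu)^2$, with $\mu$ summed over the coordinates of $\cM$. Hence $\nabla'\varphi=0$ on the open set $\{\alpha_1\neq0\}$.

Suppose that $y$ lies in this set, and let $u(z)\neq0$. Near $y$ in its time-slice, $\varphi$ is constant, and (\ref{Pointwise}) gives
\[
V'_\eps=\frac{\beta\,V_\eps(z)}{\alpha+\alpha_1V_\eps(z)}.
\]
At order $\eps^2$, the equation $\Delta'V'_\eps=\gamma'|T\psi_\eps|^2$ then yields
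\[
\gamma\,K(|u|^2)(z)\;\Delta'(\beta/\alpha)(y)=\gamma'\,|\alpha(y)u(z)|^2.
\]
By continuity this holds for every free $u$. A non-zero $u$ with $u(z)=0$ forces $\Delta'(\beta/\alpha)(y)=0$. But then $\alpha(y)=0$, a contradiction.

\step We are left with $T\psi=\alpha\cdot(\psi\circ\varphi)$ and $D_0=\beta(y)L$. Writing $\varphi=(\tau,X)$, the coefficient of $\partial_t^2$ in $D_0$ gives $\nabla'\tau=0$. By Proposition \ref{Main}, $T$ is geometric. Moreover $w=0$ in (\ref{G2}), since $L'T$ annihilates the free histories. Section \ref{Flat} now gives (\ref{FlatT}) and (\ref{FlatS}), and Theorem \ref{ThmStandard} is proved.\qed

\section{Beyond linear symmetries}\label{Polynomial}

We return to general backgrounds. Let $\tau:I'\to I$ be smooth, and let $\Pi:\cF\to C^\infty(\cM')$ be a continuous polynomial map, that is, a finite sum of continuous real-multilinear maps restricted to the diagonal. Put
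\begin{equation}
T\psi(y)=\Pi\big(\psi(\tau(t'))\big)(y),\qquad y=(t',x').
\label{PolyT}
\end{equation}
This allows for polynomial expressions in $\psi$, $\bar\psi$, the Newtonian potential, and their spatial derivatives and integrals.

\begin{thm}\label{ThmPolynomial}
Suppose that the first background is well posed, and that (\ref{PolyT}) takes the solutions in $\cE$ satisfying (\ref{Hartree}) to solutions. Then, on histories of unit norm, $T$ is either constant or equal to a geometric operator.
\end{thm}

\begin{proof}
Let $E\subset\cF$ be a complex subspace of finite dimension at least two. The degree of a polynomial function on a unit sphere of $E$ is the least degree of a polynomial representing it. Degrees add under multiplication, because a sum of at least three squares is irreducible over $\bC$. Let $d$ be the largest degree, over all $E$ and $y$, of $f\mapsto\Pi(f)(y)$ on the sphere $\Vert f\Vert_{\tau(t')}=1$ of $E$. We claim that $d\leq1$.

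Suppose that $d\geq1$ is attained at $(E,y)$, and put $t_0=\tau(t')$. After enlarging $E$, the values $f=\psi(t_0)$ of elements of $\cS$ include a non-empty open subset of its sphere. For these, $\partial_t\psi(t_0)=Y(f)$, where
\[
Y(f)=i(Lf)(t_0)-i\gamma K_{t_0}(|f|^2)f
\]
is a cubic map from $E$ to some finite-dimensional complex subspace $E_1\supset E$. On the time-slice of $y$,
\begin{equation}
L'T\psi=L'(\Pi(f))+i\dot\tau\,d\Pi_f(Y(f)).
\label{Chain}
\end{equation}
On the hypersurface $\Vert f\Vert_\tau=1$ of $\cM'\times E_1$, the map $\Pi$ agrees with a polynomial of degree at most $d$ whose coefficients are smooth on $\cM'$. To see this, choose an orthonormal basis of $E_1$ depending smoothly on time, and expand in spherical harmonics. Since $\psi$ stays normalized, $\partial_{t'}+\dot\tau\,Y(f)$ is tangent to this hypersurface. We may therefore replace $\Pi$ by that polynomial in (\ref{Chain}).

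It follows that $L'T\psi$ and its spatial derivatives have degree at most $d+2$ in $f$, while $T\psi$ and its spatial derivatives have degree at most $d$. At $y$, the left-hand side of (\ref{Elim}) thus has degree at most $3d+2$, by (\ref{Q}), and the right-hand side has degree exactly $5d$. They agree on an open subset of the sphere, hence on all of it. So $d=1$.

An affine function is determined by its restriction to a sphere. Therefore $\Pi(f)(y)=F_0(y)+a_y(f)$ on the whole unit sphere of $\cF$, with $a_y$ real-linear. The two terms are the even and odd parts of $\Pi$, so they are smooth in $y$ and continuous in $f$. By the closed graph theorem, $f\mapsto a_\bullet(f)$ is continuous from $\cF$ to $C^\infty(\cM')$, and (\ref{Sliced}) defines an operator. By Lemma \ref{Phases} and Definition \ref{WP}(c), at most one of $F_0(y)$, the complex-linear part of $a_y$ and its antilinear part is non-zero. If all the $a_y$ vanish, $T$ is constant. Otherwise Proposition \ref{Main} applies.
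\end{proof}

The theorem fails for rational maps. For (\ref{SNEq}), the momentum $p=\mathrm{Im}\langle\psi,\partial_1\psi\rangle$ is conserved, so
\begin{equation}
\psi\mapsto\frac{1+ip}{1-ip}\,\psi
\end{equation}
permutes the solutions. This map preserves $|\psi|$. A geometric operator doing so on all histories of unit norm is multiplication by a fixed function, whereas $p$ depends on $\psi$.

\section{Conclusion \& outlook}\label{Conclusion}

The conformal Bargmann transformations, which were the starting point of \cite{DL}, are forced by the SN equation itself. The self-interaction destroys every continuous linear non-local symmetry of the free equation, and the SN group with time reversal is the full linear invariance group of (\ref{SNEq}). On curved backgrounds, Theorem \ref{ThmGeneral} also shows that a continuous linear correspondence between solutions can only exist when the slices are related by a finite homothetic covering.

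Our results do not cover polynomial maps that mix different times. The degree count of Section \ref{Polynomial} is not available for them, since it uses the fact that $T\psi(y)$ is a polynomial in the datum at one time. We do not know whether they yield new symmetries. It would also be natural to prove the analogous maximality statements for the spinor equation of \cite{LM}.

\appendix

\section{Appendix}

\subsection{The Cauchy problem}\label{Cauchy}

The methods here are classical \cite{GV,Caz}. Take $\cF=H^\infty(\Sigma)$ in one of the following cases.
\begin{itemize}
\item[(1)] The background is flat and $n\geq3$.
\item[(2)] $\Sigma$ is compact, $h,\omega,U_0$ are arbitrary, and $\sigma=-4\pi Gm/\mathrm{Vol}(\Sigma,h)$. The operator $K_t$ inverts $\Delta$ on functions of mean zero and annihilates constants.
\item[(3)] $n\geq3$, $\sigma=0$, and $h$ is static and of bounded geometry, with Green function bounded by $C(1+\mathrm{dist}^{2-n})$. Both $\omega$ and $U_0$ are bounded with all their derivatives.
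\end{itemize}
In each case, the propagator of $L$ preserves the $L^2$-norm and is bounded on every $H^l$, locally uniformly in time. Moreover $K_t$ maps $L^1\cap L^\infty$ to $L^\infty$. Interior elliptic estimates and the product inequality on unit balls then give, for $l\geq l_0>n/2$,
\[
\Vert f_1K_t(f_2\bar f_3)\Vert_{H^l}\leq C_l\sum_{i=1}^3\Vert f_i\Vert_{H^l}\prod_{j\neq i}\Vert f_j\Vert_{H^{l_0}}.
\]
By Picard iteration and Gronwall's lemma, (\ref{Hartree}) is uniquely solvable for data in $H^\infty$ as long as the $H^{l_0}$-norm stays bounded. On a compact interval, each $H^l$-norm is then at most a constant, depending on that bound, times its initial value. The history depends continuously on the datum, and the flow between two times is a norm-preserving homeomorphism between open subsets of $H^\infty$. Definition \ref{WP} is therefore satisfied on every compact interval on which (\ref{Hartree}) has at least one normalized solution.

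In case (1), we now treat arbitrary intervals. We construct an open set $\cO\subset H^\infty$ containing $0$, whose elements are the data at $t=0$ of global solutions, and whose bounded subsets give bounded subsets of $\cE$.

\step For $n=3$, take $\cO=H^\infty$. Hardy's inequality gives $\Vert K|f|^2\Vert_\infty\leq C\Vert f\Vert\,\Vert\nabla f\Vert$, so conservation of energy bounds the $H^1$-norm. The Hardy and Sobolev inequalities also give $\Vert N(f)\Vert_{H^2}\leq C\Vert f\Vert_{H^1}^2\Vert f\Vert_{H^2}$. We can thus use $l_0=2$.

\step For $n\geq4$, put $1/r=1/2-2/(3n)$, $l_0=n+1$ and $Z=L^3(\bR,W^{l_0,r})$. The Strichartz inequality \cite{Caz} reads
\[
\Vert\psi\Vert_{L^\infty H^{l_0}}+\Vert\psi\Vert_Z\leq C\left(\Vert\psi(0)\Vert_{H^{l_0}}+\Vert L\psi\Vert_{L^1H^{l_0}}\right).
\]
By the H\"older and Hardy-Littlewood-Sobolev inequalities, $f_1K(f_2\bar f_3)$ is bounded in $L^2$ when any one factor is taken in $L^r$ and the other two in $L^{3n/4}$. As $r\leq3n/4$, the Leibniz rule and the Sobolev embedding make this trilinear map bounded from $Z^3$ to $L^1H^{l_0}$. The contraction principle then applies on $\cO=\{f\mid\Vert u_f\Vert_Z<\delta\}$ for small $\delta$, and bounds the $H^{l_0}$-norm for all times.

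\step Let $f\in H^\infty$. For small $\eps$ we have $\eps f\in\cO$ and $\psi_\eps=O(\eps)$ in $\cE$, so $\psi_\eps=\eps u_f+O(\eps^3)$ by Duhamel's formula. To restore the missing norm, take a test function $g$ of unit norm and set
\[
g_j(\bx)=j^{-1/2}\sum_{i=1}^jg(\bx-iR_j\be),
\]
where $\be$ is a unit vector. If $R_j\to\infty$ fast enough, the $g_j$ have the same $H^l$-norms as $g$, and their supports leave every compact set. For $n\geq4$, dominated convergence lets us also arrange that
\[
\Vert u_{g_j}\Vert_Z\leq2j^{1/r-1/2}\Vert u_g\Vert_Z,
\]
which tends to zero. Choose $c_j\in[0,2]$ so that $\eps f+c_jg_j$ has unit norm. These data lie in $\cO$ for large $j$. In particular, the set $\cS$ of normalized solutions with data in $\cO$, restricted to $I$, is non-empty, and Definition \ref{WP} holds for every $I$.

The solutions with data $\eps f+c_jg_j$ are bounded in $C^\infty(\bR,H^\infty)$. Any locally smooth limit of a subsequence lies in this space and has datum $\eps f$. It solves (\ref{Hartree}), since the Newton kernel vanishes at infinity, and so it equals $\psi_\eps$. Finally, each continuous linear form on $\cE$ is bounded by a Hilbert norm $H^l(J\times\bR^n)$, with $J\subset I$ compact. Boundedness and local convergence thus imply weak convergence to $\psi_\eps$ in $\cE$, as was used in Section \ref{Standard}.

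\subsection{Proof of Lemma \ref{Density}}\label{Whitney}

Let $\mathcal N$ be the $C^\infty(I)$-module generated by $\cV$. By Definition \ref{WP}(c), evaluation at any time $t_0$ maps $\mathcal N$ onto $\cF$. Multiplying by powers of $t-t_0$, we see that $\mathcal N$ realizes every finite jet at $t_0$.

Fix $\psi\in\cE$, a compact interval $J\subset I$, an integer $l$, a continuous seminorm $|\cdot|$ on $\cF$, and $\eps>0$. For each $t_0\in J$, choose $\psi_{t_0}\in\mathcal N$ with the same $(l+1)$-jet as $\psi$ at $t_0$. Then choose $r\in(0,1]$ such that
\[
|\partial_t^j(\psi-\psi_{t_0})(t)|\leq\eps\,r^{l+1-j}\qquad(j\leq l,\ t\in I,\ |t-t_0|\leq4r).
\]
Compactness and Vitali's covering lemma give finitely many disjoint intervals $(t_i-r_i,t_i+r_i)$ of this kind, with $r_1\geq r_2\geq\cdots$, whose triples cover $J$. Let $0\leq\phi\leq1$ be a test function supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. Put
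\[
\phi_i(t)=\phi\Big(\frac{t-t_i}{r_i}\Big)\also\chi_i=\phi_i\prod_{i'<i}(1-\phi_{i'}),
\]
so that $\sum\chi_i=1$ near $J$.

By disjointness, a given point lies in the supports of a bounded number of the $\phi_{i'}$ with $r_{i'}$ in any one dyadic range. The sum of $1/r_{i'}$ over those $i'\leq i$ for which it lies in the support is thus $O(1/r_i)$. The Leibniz rule gives $|\chi_i^{(j)}|\leq Cr_i^{-j}$ for $j\leq l$, with $C$ depending only on $l$ and $\phi$. Hence, on $J$ and for $j\leq l$,
\[
\Big|\partial_t^j\Big(\psi-\sum_i\chi_i\psi_{t_i}\Big)\Big|\leq C'\eps\sum_ir_i\leq C'\eps\,(\mathrm{length}(J)+2).
\]
This proves that $\mathcal N$ is dense.

For the last assertion, let $\chi_0$ belong to the given open set of unimodular functions, and let $\vartheta\in C^\infty(I)$ be real. Differentiating $e^{i\eps\vartheta}\chi_0\psi$ at $\eps=0$ shows that the closed span in question contains $\chi_0\mathcal N$, which is dense.\qed

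\end{document}
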